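\documentclass[DIV9,a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hspace*{\fill}\ensuremath{\Box}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\qed\medskip}
\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\vw}[1]{\langle #1\rangle}

\title{The Cost of Weak Recognition\\ for Omega-Regular Languages}
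\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
\textbf{Abstract.}
An omega-regular language can be specified by a morphism onto a finite semigroup together with a set of linked pairs. We determine the cost of complementing such a weakly recognizing morphism and of making it strongly recognizing. For a semigroup with $n$ elements, both operations require $2^{\Theta(n\log n)}$ elements in the worst case, even over two letters. The previous bounds were $n2^{n-1}$ and $2^{n^2}$. We also answer the two algorithmic questions posed by Fleischer and Kufleitner in 2015. Over an alphabet $A$, inclusion and strong recognition can be tested in time $\bigO{\abs{A}\cdot n^2}$, where the previous bound was cubic in $n$, and conjugacy classes can be computed in linear time.
\end{abstract}

\section{Introduction}

The basic quantitative question about a nondeterministic model for languages is how much it costs to remove the nondeterminism, or at least to complement. For B\"uchi automata with $n$ states, the answer is $2^{\Theta(n\log n)}$, by the results of Michel~\cite{Michel88} and Safra~\cite{Safra88}. The algebraic theory of $\omega$-regular languages has its own version of this question. A morphism onto a finite semigroup can recognize a language \emph{weakly}, by the existence of a suitable factorization of the input, or \emph{strongly}, in which case the choice of the factorization is irrelevant~\cite{Pecuchet86,PerrinPin04}. Strong recognition is the mode which admits complementation at no cost and efficient minimization~\cite{FK15}. Weak recognition can be exponentially more succinct.

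The classical passage from weak to strong recognition is the strong expansion~\cite{PerrinPin04}. It records all pairs $(h(u_1),h(u_2))$ which arise from factorizations $u=u_1u_2$ of a word, and its size is bounded by $2^{n^2}$ for a semigroup with $n$ elements. Fleischer and Kufleitner~\cite{FK16,FK19} proved a lower bound of $n2^{n-1}$, using $n$ letters, for both complementation and conversion. They also showed that this is essentially tight for simple semigroups. For arbitrary semigroups, the gap between $n$ and $n^2$ in the exponent has, to our knowledge, remained open.

Our main result is that the true cost is $2^{\Theta(n\log n)}$, so that neither of the known bounds is tight. The upper bound comes from a general fact about finite semigroups: although an element can have quadratically many factorizations, a single word exhibits only $\bigO{n\log n}$ of them. The lower bound holds over a two-letter alphabet. It uses a semigroup which describes a window sliding over a tape, and which reuses the same elements at logarithmically many scales.

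Unlike B\"uchi automata, weakly recognizing morphisms have a polynomial-time inclusion test. The algorithm in~\cite{FK15} takes time $\bigO{\abs{A}\cdot n^3}$; the problem was later shown to be \textsf{NL}-complete~\cite{FK19}. The paper~\cite{FK15} ends with two questions: whether the test can be done in time $\bigO{\abs{A}\cdot n^2}$, and whether the conjugacy classes of linked pairs can be computed in linear time, without the inverse Ackermann factor caused by union-find. We answer both affirmatively. The second answer is a short application of Green's relations. The first needs more work, since one has to decide, for up to $n^2$ graphs at once, whether a given idempotent is the label of a cycle. The exponent $2$ is optimal.

\section{Preliminaries}

\paragraph{Finite semigroups.}
Let $S$ be a finite semigroup. We write $S^1$ for $S$ with a new identity adjoined, $E(S)$ for the set of idempotents, and $z^\omega$ for the idempotent power of $z\in S$. Green's relations are given by $x\gR y$ if $xS^1=yS^1$, by $x\gL y$ if $S^1x=S^1y$, and by $x\gJ y$ if $S^1xS^1=S^1yS^1$. The $\mathcal R$-class and the $\mathcal L$-class of $x$ are $R_x$ and $L_x$. Idempotents are ordered by $e\le g$ if $eg=ge=e$. We say that $g$ \emph{covers} $e$ if $e<g$ and no idempotent lies strictly between them.

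The following standard facts are used freely, see e.g.~\cite{Pin86}.
\begin{itemize}
\item The relation $\gL$ is a right congruence. For an $\mathcal L$-class $\mu=L_x$ we may therefore write $\mu z=L_{xz}$.
\item If $x\gJ y$, then $R_x\cap L_y\neq\emptyset$. For $e\in E(S)$, the set $H_e=R_e\cap L_e$ is the group of units of $eSe$.
\item We have $(xy)^\omega\gJ(yx)^\omega$. If $e\le g$ and $e\gJ g$, then $e=g$.
\end{itemize}

\paragraph{Recognition by morphisms.}
Let $A$ be a finite alphabet and let $h\colon A^+\to S$ be a surjective morphism. We put $h(\varepsilon)=1\in S^1$ and $[s]=h^{-1}(s)$. Inside products of semigroup elements, a letter $a$ stands for $h(a)$. A \emph{linked pair} is a pair $(s,e)\in S\times E(S)$ with $se=s$, and $F$ is the set of all linked pairs. For $P\subseteq F$, let $[P]$ be the union of the sets $[s][e]^\omega$ with $(s,e)\in P$. By Ramsey's theorem, $[F]=A^\omega$.

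The languages $[P]$ are those \emph{weakly recognized} by $h$. A language $L$ is \emph{strongly recognized} by $h$ if each set $[s][t]^\omega$ with $s,t\in S$ is contained in $L$ or disjoint from $L$. In this case $h$ weakly recognizes both $L$ and its complement.

Linked pairs $(s,e)$ and $(t,f)$ are \emph{conjugate} if $sx=t$, $xy=e$ and $yx=f$ for some $x,y\in S$. This is an equivalence relation, and it holds if and only if $[s][e]^\omega$ and $[t][f]^\omega$ intersect~\cite{PerrinPin04}. Hence $h$ strongly recognizes $[P]$ if and only if $[P']\subseteq[P]$, where $P'$ is the closure of $P$ under conjugation~\cite{FK15}.

A factorization $\alpha=w_0w_1w_2\cdots$ with $h(w_0)=s$ and $h(w_i)=e$ for $i\ge1$ is an \emph{$(s,e)$-factorization}, and the positions between its factors are its \emph{break points}. If $(s,e)$ is linked, then any infinite subset of the break points defines an $(s,e)$-factorization again.

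\paragraph{Model of computation.}
We use the model of~\cite{FK15}: multiplications in $S$ and membership tests for given sets of pairs take constant time. The right and left Cayley graphs of $S$ have the edges $s\to sa$ and $s\to as$, respectively, for $a\in A$. Their strongly connected components are the $\mathcal R$- and $\mathcal L$-classes, and those of their union are the $\mathcal J$-classes. All of these can be computed in time $\bigO{\abs A\cdot\abs S}$, see~\cite{FroidurePin97}.

\section{Conversion from weak to strong recognition}
\label{sec:upper}

In this section we keep the classical construction and improve its analysis. Let $h\colon A^+\to S$ be a surjective morphism and let $N=\abs{S}+1$. The set of \emph{cuts} of a word $u\in A^+$ is
\[
\cut(u)=\set{(h(u_1),h(u_2))}{u=u_1u_2,\ u_1,u_2\in A^*}\subseteq S^1\times S^1 .
\]
It determines $h(u)$, and we have
\[
\cut(uv)=\set{(x,y\,h(v))}{(x,y)\in\cut(u)}\cup\set{(h(u)\,x,y)}{(x,y)\in\cut(v)} .
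\]
So $\cut$ is a morphism from $A^+$ onto a finite semigroup $\widehat S$. Up to details, this is the strong expansion of~\cite{PerrinPin04}; compare also the expansions of Birget and Rhodes~\cite{BirgetRhodes84}. We include the proof of its known main property.

\begin{lemma}\label{lem:strong}
The morphism $\cut$ strongly recognizes every language weakly recognized by $h$.
\end{lemma}
\begin{proof}
Let $\alpha=u_0u_1\cdots$ and $\beta=v_0v_1\cdots$ with $\cut(u_i)=\cut(v_i)$ for all $i$. Suppose that $\alpha$ has an $(s,e)$-factorization for a linked pair $(s,e)$. After omitting break points, we may assume that each $u_i$ contains at most one of them. Whenever $u_i$ is split by a break point, we split $v_i$ into two words with the same images. This yields an $(s,e)$-factorization of $\beta$.
\end{proof}

For pairs in $S^1\times S^1$, we write $(x,y)\preceq(x',y')$ if there is $z\in S^1$ with $xz=x'$ and $y=zy'$. The cut at a position of a word precedes, in this sense, the cuts at all later positions. For a pair $(x,y)$, let
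\[
Y(x,y)=\set{y'\in S^1}{(x,y')\preceq(x,y)} .
\]
The next lemma says that this set is small if many different first components can follow.

\begin{lemma}\label{lem:harmonic}
Let $x_1,\dots,x_r$ be pairwise distinct, and let $(x,y)\preceq(x_q,y_q)$ for $1\le q\le r$. Then $\abs{Y(x,y)}\le N/r$.
\end{lemma}
\begin{proof}
For each $q$ choose $w_q$ with $xw_q=x_q$ and $y=w_qy_q$. For each $y'\in Y(x,y)$ choose $z_{y'}$ with $xz_{y'}=x$ and $y'=z_{y'}y$. The product $p=z_{y'}w_q$ satisfies $xp=x_q$, so it determines $q$. It also satisfies $py_q=y'$, so it determines $y'$. Hence $(y',q)\mapsto z_{y'}w_q$ is an injective map from $Y(x,y)\times\{1,\dots,r\}$ to $S^1$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every word has at most $N(1+\ln N)$ cuts, and $\widehat S$ has at most $2^NN^{3N}$ elements. In particular, if a language is weakly recognized by a semigroup with $n$ elements, then it and its complement are strongly recognized by a semigroup with $2^{\bigO{n\log n}}$ elements.
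\end{theorem}
\begin{proof}
Let $u\in A^+$. For each element occurring as the first component of a cut of $u$, take the last position at which it occurs. Let $(x_1,y_1),\dots,(x_m,y_m)$ be the cuts at these positions, listed from right to left. Then $m\le N$ and
\[
\cut(u)\subseteq\bigcup_{r=1}^m\{x_r\}\times Y(x_r,y_r).
\]
Since $(x_r,y_r)\preceq(x_q,y_q)$ for $q\le r$, Lemma~\ref{lem:harmonic} gives $\abs{Y(x_r,y_r)}\le N/r$. The union therefore has at most $N(1+\ln N)$ elements.

The union depends only on the list. There are at most $N^{2N}$ lists, since we can pad a list to length $N$ by repeating its last entry. For each list, there are at most $2^{N(1+\ln N)}\le(2N)^N$ subsets of the union. This proves the bound on $\widehat S$, and the last assertion follows from Lemma~\ref{lem:strong}.
\end{proof}

\section{A lower bound for complementation}
\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal up to the constant in the exponent. In the first step, we construct a semigroup $B$ and a word with $\Omega(\abs B\log\abs B)$ positions, each of which can be singled out by a suitable context. In the second step, we pass to two letters in such a way that the positions can be switched on and off independently.

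Throughout this section, $\ell$ is a sufficiently large even number, $k=\ell^3$ and $I=\{\ell/2,\dots,\ell\}$. All vectors are over the field with two elements, and $(p,q]$ denotes the set $\{p+1,\dots,q\}$.

\subsection{A semigroup with many observable cuts}

Think of a tape whose cells hold bits, and of a window which covers the cells $(p,p+\ell]$ at time $p$. One may flip bits inside the window, or advance the time. Of a sequence of such operations, we remember the elapsed time and the effect on those cells which never leave the window and were in it from the start. We also keep a counter and a color.

Formally, let $M$ be the set of all tuples $z=(m,v,j,c)$, where $0\le m\le\ell+1$, where $v$ is a vector of length $\max(\ell-m,0)$, and where $0\le j\le k+1$ and $0\le c\le k$. The product of $z$ and $z'=(m',v',j',c')$ is $(\min(m+m',\ell+1),v'',j'',c')$ with
\[
v''_i=v_{i+m'}+v'_i\quad(1\le i\le\ell-m-m'),\qquad
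j''=\begin{cases}j'&\text{if }m'>0,\\ \min(j+j',k+1)&\text{if }m'=0.\end{cases}
\]
Let $z[p]$ be the vector $v$ written on the cells $(p+m,p+\ell]$. The rule for $v''$ says that
\begin{equation}\label{eq:cells}
(zz')[p]=z[p]+z'[p+m]\quad\text{on the cells }(p+m+m',p+\ell].
\end{equation}
The third component is a bounded counter which is reset whenever time advances. Thus $M$ is a semigroup, and $\abs M=2^{\ell+1}(k+1)(k+2)$.

At time $t\in I$, the window consists of the cells $(t,\ell]$, which have been in it since time $0$, and the cells $(\ell,\ell+t]$, which will stay in it until time $\ell$. We observe the first part by a right action of $M$ on a set $X_t$, and the second part by a left action on a set $Y_t$. Both sets contain a sink, which is fixed by all of $M$.

The other elements of $X_t$ are the triples $(p,w,\gamma)$, where $0\le p\le t$, where $w$ is a vector on the cells $(t,\ell]$, and where $\gamma$ is either a number in $\{1,\dots,k\}$ or a symbol $\bar c$ with $0\le c\le k$. The \emph{delay} $d$ of $\gamma$ is $\gamma$ itself for a number, and $0$ for a symbol. For $z=(m,v,j,c)$ we put
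\[
(p,w,\gamma)\cdot z=(p+m,\ w+z[p],\ \gamma'),\qquad
\gamma'=\begin{cases}
\gamma&\text{if }p+m<t,\\
d-j&\text{if }p+m=t\text{ and }j<d,\\
\bar c&\text{if }p+m=t\text{ and }j=d.
\end{cases}
\]
In all remaining cases, the result is the sink. Here $z[p]$ is restricted to $(t,\ell]$, which is contained in $(p+m,p+\ell]$.

To see that this is an action, apply $z$ and then $z'$. The first two components agree with those for $zz'$ by~\eqref{eq:cells}, and the third needs checking only if $p+m+m'=t$. If $m'>0$, then $z$ leaves $\gamma$ unchanged, and $zz'$ has the same counter and color as $z'$. If $m'=0$, then both ways yield $d-j-j'$, the symbol $\overline{c'}$, or the sink, according to whether $j+j'$ is smaller than, equal to, or larger than $d$.

The elements of $Y_t$ other than the sink are the pairs $(p,w)$, where $t\le p\le\ell$ and $w$ is a vector on the cells $(\ell,\ell+t]$. We put
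\[
z\cdot(p,w)=(p-m,\ w+z[p-m])\quad\text{if }p-m\ge t,
\]
and the result is the sink otherwise. The vector $z[p-m]$ is defined on $(p,p-m+\ell]$ and is restricted to $(\ell,\ell+t]$. This is a left action by~\eqref{eq:cells}.

Let $D_t=Y_t\times\{t\}\times X_t$, and let $B$ be the disjoint union of $M$, the sets $D_t$ for $t\in I$, and a zero. We extend the product of $M$ by
\[
z\,(y,t,x)=(zy,t,x),\qquad(y,t,x)\,z=(y,t,xz),\qquad(y,t,x)(y',t,x')=(y,t,x')
\]
for $z\in M$, and by $D_tD_{t'}=\{0\}$ for $t\ne t'$. This product is associative. We have $\abs{X_t}=\bigO{\ell k2^{\ell-t}}$ and $\abs{Y_t}=\bigO{\ell2^t}$. The sets $D_t$ thus contain $\bigO{\ell^3k2^\ell}$ elements in total, and the choice of $k$ gives
\[
\abs B=\bigO{k^22^\ell}.
\]

Let $\Sigma\subseteq B$ be the alphabet consisting of
\begin{itemize}
\item the \emph{shift} $\#=(1,0,0,0)$ and the \emph{tick} $\bullet=(0,0,1,0)$,
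\item the \emph{colors} $(0,0,0,c)$ for $1\le c\le k$, which we denote by $c$,
\item the \emph{flips} $(0,v,0,0)$, where $v$ is one of the $\ell$ unit vectors,
\item the \emph{restarts} $\$_{t,j}=((\ell,0),\,t,\,(0,0,j))$ for $t\in I$ and $1\le j\le k$.
\end{itemize}
Its size $C$ is $\Theta(\ell^4)$ and at most $\ell^4$. Let $\eta\colon\Sigma^*\to B^1$ be the evaluation map. For a vector $g$ of length $\ell$, fix a word $\vw g$ of flips whose vectors sum to $g$.

Let $\Theta$ be the set of all $\theta=(t,j,c,g)$ with $t\in I$, with $1\le j,c\le k$, and with $g$ a vector of length $\ell$. We define $U=U_0\#U_1\#\cdots\#U_\ell$, where $U_t$ is empty for $t\notin I$ and otherwise
\[
U_t=\prod_{j=1}^k\Bigl(\bullet\prod_{c,g}\vw g\,c\,\Diamond_{(t,j,c,g)}\,\vw g\Bigr).
\]
The symbol $\Diamond_\theta$ is not a letter; it names a position. It splits $U$ as $U=U'_\theta U''_\theta$.

For $\theta=(t,j,c,g)$, write $g=g_1g_2$ with $g_1$ of length $\ell-t$ and $g_2$ of length $t$. The \emph{context} of $\theta$ is the word
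\[
W_\theta=\vw{g_2\,0^{\ell-t}}\ \$_{t,j}\ \vw{0^t\,g_1}.
\]
Its value is $\eta(W_\theta)=(y_\theta,t,x_\theta)$ with $x_\theta=(0,g_1,j)$ and $y_\theta=(\ell,g_2)$. Finally, let $x_{t,c}=(t,0,\bar c)\in X_t$ and $y_t=(t,0)\in Y_t$.

\begin{lemma}\label{lem:observe}
Let $\theta=(t,j,c,g)$ and $\theta'\in\Theta$. Then $x_\theta\cdot\eta(U'_{\theta'})=x_{t,c}$ and $\eta(U''_{\theta'})\cdot y_\theta=y_t$ both hold if and only if $\theta'=\theta$.
\end{lemma}
\begin{proof}
Let $\theta'=(t',j',c',g')$. The word $U'_{\theta'}$ contains $t'$ shifts, so the first equation requires $t'=t$. Assume this. Since $U'_{\theta'}$ has $j'$ ticks after its last shift and ends with the color $c'$, the third component of $x_\theta\cdot\eta(U'_{\theta'})$ is $\bar c$ if and only if $j'=j$ and $c'=c$.

The factors $\vw{\cdot}$ of $U$ come in pairs with no shift in between. All pairs cancel, except for the one which is separated by $\Diamond_{\theta'}$. Each half of that pair adds $g'$ to the cells $(t,t+\ell]$. Write $g'=g'_1g'_2$ as above. Then the vector in $x_\theta\cdot\eta(U'_{\theta'})$ is $g_1+g'_1$, and $\eta(U''_{\theta'})\cdot y_\theta=(t,g_2+g'_2)$. Both vectors vanish if and only if $g'=g$.
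\end{proof}

In particular, $U$ has at least $\abs\Theta\ge\frac\ell2k^22^\ell=\Omega(\abs B\log\abs B)$ different cuts. So the first bound in Theorem~\ref{thm:upper} is tight up to a constant factor.

\subsection{Two letters}

A unary encoding of $\Sigma$ enlarges the semigroup by a factor of order $C^2$, which is much more than the logarithmic factor we have gained. We make up for this by multiplying the number of observable positions by $C^2$ as well.

Let $A=\{a,b\}$ and $\Sigma=\{\beta_1,\dots,\beta_C\}$. A factor $a^rb$ which directly follows a $b$ is a \emph{run} of length $r$. We put $\enc(\beta_r)=a^rb$ and extend $\enc$ to words. Conversely, let $\delta(r)=\beta_r$ for $1\le r\le C$, and let $\delta(r)=1\in B^1$ for all other $r\ge0$. The numbers $r$ with $C<r\le2C$ are called \emph{fillers}. We write $\hat r=\min(r,2C+1)$.

The \emph{signature} of $a^r$ is $\hat r$. The signature of $a^{r_0}ba^{r_1}b\cdots ba^{r_q}$ with $q\ge1$ is
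\[
\bigl(\hat r_0,\ \delta(r_1)\cdots\delta(r_{q-1}),\ \tau\bigr),\qquad
\tau=\begin{cases}
\hat r_q&\text{if }r_q>0,\\
(\hat r_{q-1},b)&\text{if }r_q=0\text{ and }q\ge2,\\
b&\text{if }r_q=0\text{ and }q=1.
\end{cases}
\]
In a concatenation, the trailing $a$'s of the first word merge with the leading $a$'s of the second. If their numbers are $r$ and $r'$, then the two signatures determine $\widehat{r+r'}$ and $\delta(r+r')$. It follows that they determine the signature of the concatenation. So the signature is a morphism $h\colon A^+\to S$ onto a semigroup with
\[
\abs S=\bigO{C^2k^22^\ell}.
\]

For each $t\in I$, choose pairwise distinct vectors $\sigma_t(c,r,r')$ of length $t$, one for each color $c$ and each pair of fillers $r,r'$. This is possible because $kC^2\le2^{\ell/2}$. Let $P$ consist of the pairs $(s,e)$ with
\begin{equation}\label{eq:pairs}
s=\Bigl(0,\ \bigl((\ell,\sigma_t(c,r,r')),\,t,\,x_{t,c}\bigr),\ (r,b)\Bigr),\qquad
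e=\Bigl(r',\ (y_t,t,x_{t,c}),\ (r,b)\Bigr)
\end{equation}
for all $t,c,r,r'$. The proof of the next lemma shows that these triples are signatures. They form linked pairs because $\delta(r')=1$. Let $L=[P]$.

A \emph{switch} is a triple $(\theta,r,r')$ with $\theta\in\Theta$ and fillers $r,r'$. For a set $Z$ of switches, let $V_Z$ be obtained from $\enc(U)$ by inserting, for each $(\theta,r,r')\in Z$, the word $a^rb\,a^{r'}b\,b$ at the position $\Diamond_\theta$. The position between $a^rb$ and $a^{r'}b$ is the \emph{mark} of this switch. The inserted runs are ignored by $\delta$. Because of the final empty run, the marks are the only positions between two consecutive runs of filler length.

\begin{lemma}\label{lem:switch}
For every switch $(\theta,r,r')$ there is a word $u\in A^+$ such that, for all sets of switches $Z_1,Z_2,\dots$, the word
\[
\alpha=u\ \enc(W_\theta)\,V_{Z_1}\ \enc(W_\theta)\,V_{Z_2}\cdots
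\]
is in $L$ if and only if $(\theta,r,r')\in Z_i$ for infinitely many $i$.
\end{lemma}
\begin{proof}
Let $\theta=(t,j,c,g)$ and $\sigma=\sigma_t(c,r,r')$, and put $u=b\,\enc(\vw{\sigma0^{\ell-t}}\,\$_{t,j})$. The runs of $\alpha$ decode to $\vw{\sigma0^{\ell-t}}\,\$_{t,j}\,(W_\theta U)^\omega$. Consider a mark of a switch $(\theta',\rho,\rho')$ in $V_{Z_i}$. The prefix of $\alpha$ up to this mark has the signature
\begin{equation}\label{eq:prefix}
\Bigl(0,\ \bigl((\ell,\sigma),\,t,\,x_\theta\cdot\eta(U'_{\theta'})\bigr),\ (\rho,b)\Bigr).
\end{equation}
The factor from this mark to a mark of a switch $(\theta'',\varrho,\varrho')$ in a later block $V_{Z_{i'}}$ has the signature
\begin{equation}\label{eq:factor}
\Bigl(\rho',\ \bigl(\eta(U''_{\theta'})\cdot y_\theta,\,t,\,x_\theta\cdot\eta(U'_{\theta''})\bigr),\ (\varrho,b)\Bigr).
\end{equation}
If $(\theta,r,r')$ belongs to infinitely many $Z_i$, we use its marks as break points. By Lemma~\ref{lem:observe}, this is an $(s,e)$-factorization for the pair in~\eqref{eq:pairs}.

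Conversely, let $\alpha$ have an $(s,e)$-factorization with $(s,e)\in P$. By the last component of $s$ and the first component of $e$, each break point lies between two runs of filler length, so it is a mark. We may assume that the break points lie in different blocks $V_{Z_i}$. Let one of them be the mark of $(\theta',\rho,\rho')\in Z_i$. Then $s$ equals~\eqref{eq:prefix}, and $e$ has the form~\eqref{eq:factor}. The entries $t$ and $\sigma$ in~\eqref{eq:prefix} show that $(s,e)$ is the pair with the parameters $t,c,r,r'$. Comparing the other entries gives $\rho=r$ and $\rho'=r'$ as well as the two equations of Lemma~\ref{lem:observe}. Hence $\theta'=\theta$ and $(\theta,r,r')\in Z_i$.
\end{proof}

The remaining step is the exchange argument of Fleischer and Kufleitner~\cite{FK16}.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is a language $L\subseteq\{a,b\}^\omega$ which is weakly recognized by a semigroup with at most $n$ elements, such that every semigroup weakly recognizing the complement of $L$ has $2^{\Omega(n\log n)}$ elements. The same bound holds for every semigroup strongly recognizing $L$.
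\end{theorem}
\begin{proof}
Let $L$ be as above, and let $\varphi$ be a morphism weakly recognizing $A^\omega\setminus L$. We show that $\varphi$ is injective on the words $V_Z$. Suppose that $\varphi(V_Z)=\varphi(V_{Z'})$ and $(\theta,r,r')\in Z'\setminus Z$, and take $u$ from Lemma~\ref{lem:switch}. The word $u(\enc(W_\theta)V_Z)^\omega$ is not in $L$. With respect to $\varphi$, it therefore has an $(s,e)$-factorization for a linked pair all of whose words lie outside $L$. After omitting break points, infinitely many of the blocks $V_Z$ lie inside single factors. Replacing these blocks by $V_{Z'}$ preserves the images of all factors, so the new word is not in $L$. This contradicts Lemma~\ref{lem:switch}.

There are at least $\frac\ell2C^2k^22^\ell$ switches, whereas $\abs S\le\kappa\,C^2k^22^\ell$ for an absolute constant $\kappa$. Given $n$, choose the largest even $\ell$ for which this upper bound is at most $n$. Then $C^2k^22^\ell=\Theta(n)$ and $\ell=\Theta(\log n)$, so there are $2^{\Omega(n\log n)}$ sets $Z$. Finally, a morphism strongly recognizing $L$ weakly recognizes its complement.
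\end{proof}

\section{Computing conjugacy classes}
\label{sec:conj}

The algorithm in~\cite{FK15} obtains the conjugacy classes by successive unions. We compute a normal form for each linked pair instead. Conjugate pairs have $\mathcal J$-equivalent idempotents, so the $\mathcal J$-classes can be treated separately.

\begin{lemma}\label{lem:normal}
Let $e,f\in E(S)$ and $y\in R_f\cap L_e$. Then every linked pair $(t,f)$ is conjugate to $(ty,e)$. Moreover, linked pairs $(s,e)$ and $(s',e)$ are conjugate if and only if $s'\in sH_e$.
\end{lemma}
\begin{proof}
We have $fy=y=ye$, and $f=yu$ and $e=vy$ for some $u,v\in S^1$. For $x=euf$, we get $yx=yuf=f$ and $xy=euy=vyuy=vfy=e$. This proves the first assertion.

If $s'=sx$ and $xy=yx=e$, then $x$ and $y$ commute with $e$. Thus $ex$ is a unit of $eSe$ with inverse $ey$, and $s'=s(ex)$. Conversely, if $s'=sx$ with $x\in H_e$, then the inverse of $x$ in $H_e$ serves as $y$.
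\end{proof}

\begin{theorem}\label{thm:conj}
The conjugacy classes of linked pairs can be computed in time $\bigO{\abs A\cdot(\abs S+\abs F)}$.
\end{theorem}
\begin{proof}
We compute Green's relations and fix one idempotent $e$ in each $\mathcal J$-class that contains an idempotent. The linked pairs $(s,e)$ are those with $s\in Se$.

First, we partition $Se$ into the orbits $sH_e$. We start with the orbit $H_e$. When an orbit $O$ is processed, we compute $aO$ for each letter $a$. This set is again an orbit, and we record it if its elements have no label yet. Every orbit is reached in this way, and the time spent is $\bigO{\abs A\cdot\abs{Se}}$.

Next, one pass through $L_e$ provides an element $y\in R_f\cap L_e$ for each idempotent $f\gJ e$. We enumerate $Sf$ by a search in the left Cayley graph starting at $f$, and we assign to $(t,f)$ the orbit of $ty$. This takes time $\bigO{\abs A\cdot\abs{Sf}}$ and is correct by Lemma~\ref{lem:normal}. The claim follows since the sizes of the sets $Sf$ add up to $\abs F$.
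\end{proof}

\section{Testing for inclusion and strong recognition}
\label{sec:incl}

Let $h\colon A^+\to S$ be surjective, let $n=\abs S$, and let $P,Q\subseteq F$. We first reduce the question whether $[P]\subseteq[Q]$ to a problem about the labels of cycles in a graph with $\bigO{\abs A\cdot n^2}$ edges. The \emph{label} of a walk is the image under $h$ of the word read along it.

\subsection{A graph on the linked pairs}

For idempotents $e,f$ and $z\in S$, we write $e\arr zf$ if $zw=e$ and $wz=f$ for some $w\in S$. We call this an \emph{arrow}, and $w$ a witness. The two ends of an arrow are $\mathcal J$-equivalent.

\begin{lemma}\label{lem:arrows}
Let $e,g\in E(S)$ and $z,z',w\in S$.
\begin{enumerate}[label=(\alph*)]
\item $(zw)^\omega\arr z(wz)^\omega$.
\item $e\arr{zz'}g$ holds if and only if $e\arr zf\arr{z'}g$ for some idempotent $f$.
\item If $e\arr ze$, then $e\le z^\omega$. If in addition $z^\omega\gJ e$, then $z^\omega=e$.
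\item We have $z^\omega\arr zz^\omega$. If $e\le g$, then $e\arr ge$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m\ge1$ such that $x^m=x^\omega$ for all $x\in S$.
For (a), a witness is $w(zw)^{2m-1}$.
For (b), let $w$ and $w'$ be witnesses for the two arrows. Then $zz'w'w=zfw=e$ and $w'wzz'=w'fz'=g$. Conversely, if $w$ is a witness for $e\arr{zz'}g$, then $f=(z'wz)^\omega$ works by (a).
For (c), the witness $w$ commutes with $z$, so $e=z^mw^m=w^mz^m$ and hence $e\le z^\omega$.
For (d), the witnesses are $z^{2m-1}$ and $e$.
\end{proof}

Let $G$ be the graph with vertex set $F$ and the edges $(t,e)\arr a(ta,f)$ for all $a\in A$ with $e\arr af$. Similar graphs underlie the unambiguous automata of Carton and Michel~\cite{CartonMichel03}. The arrows with label $a$ are the arrows $(aw)^\omega\arr a(wa)^\omega$ with $w\in S$. So there are at most $n$ of them, and $G$ has at most $\abs A\cdot n^2$ edges.

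Delete the vertices in $Q$ from $G$. We call a strongly connected component $K$ of the remaining graph \emph{relevant} if it contains an edge and a vertex from $P$. In each relevant component we fix a \emph{base} $(s,e)\in P$. Let $T_K\subseteq S$ be the semigroup of labels of non-empty closed walks in $K$ at the base.

\begin{lemma}\label{lem:criterion}
We have $[P]\not\subseteq[Q]$ if and only if $e\in T_K$ for some relevant component $K$ with base $(s,e)$.
\end{lemma}
\begin{proof}
Let $u,v\in A^+$ be such that $(s,e)=(h(u),h(v))$ is linked. By~\cite[Lemma~5]{FK15}, the word $uv^\omega$ is in $[Q]$ if and only if $(h(uv_1),h(v_2vv_1))\in Q$ for some factorization $v=v_1v_2$ with $v_1\ne\varepsilon$.

Since $e\arr ee$, Lemma~\ref{lem:arrows}(b) provides a closed walk at $(s,e)$ in $G$ which reads $v$. Take any such walk, and let $(h(uv_1),f)$ be its vertex after $v_1$. Then $f\arr zf$ for $z=h(v_2vv_1)$. The element $z$ is idempotent and $z\gJ e\gJ f$, so $f=z$ by Lemma~\ref{lem:arrows}(c). Hence $uv^\omega\in[Q]$ if and only if the walk meets $Q$. In particular, $e\in T_K$ implies $[P]\not\subseteq[Q]$.

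Conversely, if the $\omega$-regular language $[P]\setminus[Q]$ is non-empty, then it contains an ultimately periodic word. This word has an $(s',e')$-factorization with $(s',e')\in P$, and two of the break points are followed by the same suffix. So the word equals $uv^\omega$ with $h(u)=s'$ and $h(v)=e'$. We obtain a closed walk at $(s',e')$ with label $e'$ in a relevant component $K$. If $(s,e)$ is the base of $K$, then $T_K$ contains an element $z=pe'q$ with $p,q\in S^1$. From $e\le z^\omega$ and $e\gJ e'$ we get $z^\omega\gJ e$. Thus $e=z^\omega\in T_K$.
\end{proof}

\subsection{Leaving a cover}

Every idempotent $g\in T_K$ satisfies $e\le g$. The algorithm will start with some such $g$ and try to decrease it until it reaches $e$. A search through the product of $K$ with a Cayley graph would be too expensive. We show that a small part of this product suffices, provided that the search starts from a cover of $e$.

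A \emph{state} is a pair $(f,\mu)$ of an idempotent and an $\mathcal L$-class. Let $\Pi$ be the graph on the states with the edges $(f,\mu)\arr a(f',\mu a)$ for all $a\in A$ with $f\arr af'$. It has at most $\abs A\cdot n^2$ edges. By Lemma~\ref{lem:arrows}(b), every arrow $f\arr zf'$ gives a walk from $(f,\mu)$ to $(f',\mu z)$. The arrow \emph{keeps} $(f,\mu)$ if these two states are in the same strongly connected component of $\Pi$, and it \emph{expels} $(f,\mu)$ otherwise. We need three more notions.
\begin{itemize}
\item A component of $\Pi$ is \emph{low} if it contains a state $(e,L_g)$ where $g$ covers $e$.
\item A state $(f,\mu)$ is \emph{critical} if $c^\omega=f$ for some $c\in\mu$.
\item An edge of $\Pi$ is \emph{special} if it has the form $((aw)^\omega,L_w)\arr a((wa)^\omega,L_{wa})$ with $w\in S$.
\end{itemize}
There are only $\abs A\cdot n$ special edges, at most. The next two lemmas show that they contain all the information we need.

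\begin{lemma}\label{lem:inside}
An edge within a component of $\Pi$ which ends in a critical state is special.
\end{lemma}
\begin{proof}
Let the edge be $(f,\mu)\arr a(f',\mu')$, and let $c\in\mu'$ with $c^\omega=f'$. There is an arrow $f'\arr rf$ with $\mu'r=\mu$. Replacing $r$ by $(ra)^ir$ for a suitable $i$, we may assume that $ra$ is idempotent. From $\mu'ra=\mu'$ we get $c\in S^1ra$, and thus $cra=c$. The element $w=cr$ lies in $\mu$ and satisfies $(wa)^\omega=c^\omega=f'$. Moreover, $f\arr af'\arr cf'\arr rf$ and $(aw)^\omega\gJ f'\gJ f$. So $(aw)^\omega=f$ by Lemma~\ref{lem:arrows}(c).
\end{proof}

\begin{lemma}\label{lem:exit}
Let $\Gamma$ be a low component, and let the arrow $f\arr zf'$ expel $(f,\mu)\in\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item If $z$ is a letter $a$ and $\Gamma$ contains a state $(f',\nu)$, then the edge $(f,\mu)\arr a(f',\mu a)$ is special.
\item If the arrow keeps some state $(f,\mu')\in\Gamma$, then $(f,\mu)$ is critical.
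\end{enumerate}
\end{lemma}
\begin{proof}
In case (b), put $\nu=\mu'z$. Then $(f',\nu)\in\Gamma$ in both cases. Let $(e,L_g)\in\Gamma$ with $g$ covering $e$. There are arrows $e\arr pf$ and $f'\arr re$ with $L_gp=\mu$ and $\nu r=L_g$. Since $e\arr ge$ and $L_gg=L_g$, we may assume that $p=gp$ and $r=rg$. Then $r\in S^1g$ and $g\in S^1r$, so $r\in L_g$. Hence $w=rp$ lies in $\mu$.

We have $e\arr{pzr}e$ and $pzr\in gSg$, which gives $e\le(pzr)^\omega\le g$. If $(pzr)^\omega=g$, then repeating this arrow yields a closed walk at $(e,L_g)$ through $(f',\mu z)$. This is impossible because $(f,\mu)$ is expelled. As $g$ covers $e$, we conclude that $(pzr)^\omega=e$. Therefore $(zw)^\omega$ and $(wz)^\omega$ are $\mathcal J$-equivalent to $e$, and thus to $f$ and $f'$. Since $f\arr{zw}f$ and $f'\arr{wz}f'$, Lemma~\ref{lem:arrows}(c) gives $(zw)^\omega=f$ and $(wz)^\omega=f'$. This proves (a).

In case (b), we have $zr=zrg$ and $\mu'zr=L_g$. As before, $zr\in L_g$. So $zw=zrp$ lies in $\mu$, and $(f,\mu)$ is critical.
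\end{proof}

\subsection{The algorithm}

Let $K$ be a relevant component with base $(s,e)$. For each vertex $v$ of $K$, fix a walk in $K$ from the base to $v$ and one from $v$ to the base. Let $p_v,q_v\in S^1$ be their labels; for the base itself, both walks are empty.

Let $\widetilde K$ be the graph with the edges $(t,f,\mu)\arr a(ta,f',\mu a)$, where $(t,f)\arr a(ta,f')$ is an edge of $K$ and $(f,\mu)\arr a(f',\mu a)$ is special. The state of a triple $(t,f,\mu)$ is $(f,\mu)$. A triple $\xi$ is \emph{unstable} if it starts a walk in $\widetilde K$ whose last edge joins states in different components of $\Pi$. For each unstable $\xi$ we fix one such walk, its \emph{exit walk}. The arrow given by the exit walk expels the state of $\xi$. If the exit walk has the label $z$ and projects to a walk from $v$ to $v'$ in $K$, we put $\lambda(\xi)=p_vzq_{v'}\in T_K$.

Let $z_0\in T_K$ be the product, in any order, of the elements $p_vaq_{v'}$ for all edges $v\arr av'$ of $K$ and of the elements $\lambda(\xi)$ for all unstable $\xi$.

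\begin{algorithm}[h!]
\caption{Testing whether $e\in T_K$}
\label{alg:descent}
\begin{algorithmic}
\State $g\gets z_0^\omega$
\While{$g\ne e$}
  \State choose a cover $g'$ of $e$ with $g'\le g$
  \State $\xi\gets(s,e,L_{g'})$
  \If{$\xi$ is not unstable}
    \State \Return ``$e\notin T_K$''
  \EndIf
  \State $g\gets(g\,\lambda(\xi)\,g)^\omega$
\EndWhile
\State \Return ``$e\in T_K$''
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:descent}, the element $g$ is always an idempotent in $T_K$. So $e\le g$, the cover $g'$ exists whenever it is needed, and a positive answer is correct.

\begin{lemma}\label{lem:negative}
If Algorithm~\ref{alg:descent} returns ``$e\notin T_K$'', then $e\notin T_K$.
\end{lemma}
\begin{proof}
Consider the final values of $g$ and $g'$, and let $\Gamma$ be the component of $(e,L_{g'})$ in $\Pi$. It is low. The element $g$ is the label of a closed walk in $K$ which begins with the walk defining $z_0$. Follow this walk in $\Pi$, starting from $(e,L_{g'})$. Since $g'g=g'$, we return to the starting point and thus never leave $\Gamma$. By the definition of $z_0$, this has two consequences:
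\begin{enumerate}[label=(\roman*)]
\item For each vertex $(t,f)$ of $K$, the component $\Gamma$ contains a state $(f,\nu)$.
\item The arrow of each exit walk keeps some state of $\Gamma$.
\end{enumerate}

Now suppose that $K$ has a closed walk at the base with label $e$. Follow it in $\Pi$, starting from $(e,L_{g'})$. We end in $(e,L_e)$. This state is not in $\Gamma$, because the $\mathcal L$-classes occurring in $\Gamma$ all lie in the $\mathcal J$-class of $g'$. Let $\xi_0,\dots,\xi_m$ be the triples visited before $\Gamma$ is left, where $\xi_0=(s,e,L_{g'})$. By (i) and Lemma~\ref{lem:exit}(a), the edge leaving $\Gamma$ is special.

Let $i$ be the largest index such that the state of $\xi_i$ is not critical, and let $i=0$ if there is none. By Lemma~\ref{lem:inside}, the edges between $\xi_i$ and $\xi_m$ are special. So $\xi_i$ is unstable. The algorithm found that $\xi_0$ is not unstable; hence $i>0$, and the state of $\xi_i$ is not critical. But the arrow of the exit walk of $\xi_i$ expels this state and, by (ii), keeps another state of $\Gamma$. This contradicts Lemma~\ref{lem:exit}(b).
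\end{proof}

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:descent} never selects the same triple $\xi$ twice.
\end{lemma}
\begin{proof}
When $\xi=(s,e,\mu)$ is selected, the current value of $g$ satisfies $\mu g=\mu$. If the algorithm continues, then $e\arr{\lambda(\xi)}e$ expels $(e,\mu)$, and so does $e\arr{g\lambda(\xi)}e$. Every later value $g''$ of the variable $g$ lies in $g\lambda(\xi)T_K$. Thus $e\arr{g''}e$ expels $(e,\mu)$ as well, and $\mu g''\ne\mu$.
\end{proof}

\begin{lemma}\label{lem:covers}
In time $\bigO{\abs A\cdot n^2}$ one can compute, for all idempotents $e<g$, a cover $g'$ of $e$ with $g'\le g$.
\end{lemma}
\begin{proof}
Fix $e$ and mark all idempotents above $e$, other than $e$ itself. We process the components of the right Cayley graph in reverse topological order. A component inherits the value of a successor if some successor has a value. Otherwise, its value is one of its own marked elements, if there is any. This takes time $\bigO{\abs A\cdot n}$. For each marked $g$, it provides a marked $g_0\in gS^1$ such that all marked elements of $g_0S^1$ are $\mathcal R$-equivalent to $g_0$.

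Since $gg_0=g_0$, the element $g'=g_0g$ is idempotent, with $g'\gR g_0$ and $e<g'\le g$. An idempotent $g''$ with $e<g''\le g'$ is marked and lies in $g_0S^1$. So $g''\gR g'$, and therefore $g''=g'$.
\end{proof}

\begin{theorem}\label{thm:incl}
Given a morphism $h\colon A^+\to S$ onto a finite semigroup and sets of linked pairs $P$ and $Q$, one can decide in time $\bigO{\abs A\cdot\abs S^2}$ whether $[P]\subseteq[Q]$. The same bound holds for deciding whether $[P]=[Q]$, whether $[P]=A^\omega$, and whether $h$ strongly recognizes $[P]$.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg:descent} on every relevant component. This is correct by Lemmas~\ref{lem:criterion} and~\ref{lem:negative}.

The idempotent powers, the $\mathcal L$-classes, the graphs $G$ and $\Pi$, the relevant components, the components of $\Pi$ and the table from Lemma~\ref{lem:covers} can all be computed within the time bound. Each edge of a graph $\widetilde K$ is given by a triple $(t,a,w)\in S\times A\times S$, which also determines $K$. So these graphs have at most $\abs A\cdot n^2$ edges altogether. After numbering the endpoints of the special edges, we can address their vertices in an array of size $\bigO{\abs A\cdot n^2}$.

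The labels $p_v$ and $q_v$ are found by a forward and a backward search in $K$. The unstable triples are found by a backward search in $\widetilde K$ from the edges that change the component of $\Pi$. During this search, we record the label and the endpoint of each exit walk, using one multiplication per triple. This gives all $\lambda(\xi)$ and $z_0$. Each iteration of the loop takes constant time. By Lemma~\ref{lem:rounds}, the number of iterations exceeds the number of unstable triples by at most one per component. The total time is thus $\bigO{\abs A\cdot n^2}$.

Equality amounts to two inclusions, and $[P]=A^\omega$ means $[F]\subseteq[P]$. For strong recognition, we compute the closure $P'$ of $P$ under conjugation by Theorem~\ref{thm:conj} and test whether $[P']\subseteq[P]$.
\end{proof}

The exponent $2$ cannot be lowered, by an argument from~\cite{FK15}. For all $c,\varepsilon>0$, there is a semigroup $S$ with four generators and more than $c\abs S^{2-\varepsilon}$ conjugacy classes~\cite[Lemma~14]{FK15}. On the input $P=Q=F$, a deterministic algorithm has to query a pair from every class, because removing any one class from $Q$ changes the answer.

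\section{Summary and Outlook}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, complementing a weakly recognizing morphism and converting it into a strongly recognizing one both cost $2^{\Theta(n\log n)}$ elements, over every alphabet with at least two letters. Whether the conversion is necessary at all can be decided in quadratic time, and the same is true for inclusion. Conjugacy classes take linear time over a fixed alphabet.

We have not determined the constant in the exponent. Our lower bound uses groups, and it would be interesting to know whether aperiodic semigroups admit a conversion with $2^{\bigO n}$ elements, as simple semigroups do~\cite{FK16}.

\begin{thebibliography}{10}

\bibitem{BirgetRhodes84}
J.-C. Birget and J.~Rhodes.
\newblock Almost finite expansions of arbitrary semigroups.
\newblock {\em J. Pure Appl. Algebra}, 32:239--287, 1984.

\bibitem{CartonMichel03}
O.~Carton and M.~Michel.
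\newblock Unambiguous B\"uchi automata.
\newblock {\em Theoretical Comput. Sci.}, 297:37--81, 2003.

\bibitem{FK15}
L.~Fleischer and M.~Kufleitner.
\newblock Efficient algorithms for morphisms over omega-regular languages.
\newblock In {\em FSTTCS 2015}. Lemma numbers refer to arXiv:1509.06215.

\bibitem{FK16}
L.~Fleischer and M.~Kufleitner.
\newblock Operations on weakly recognizing morphisms.
\newblock In {\em DCFS 2016}, volume 9777 of {\em LNCS}, pages 126--137. Springer, 2016.

\bibitem{FK19}
L.~Fleischer and M.~Kufleitner.
\newblock The complexity of weakly recognizing morphisms.
\newblock {\em RAIRO Theor. Inf. Appl.}, 53(1--2):1--17, 2019.

\bibitem{FroidurePin97}
V.~Froidure and J.-\'E. Pin.
\newblock Algorithms for computing finite semigroups.
\newblock In {\em Foundations of Computational Mathematics}, pages 112--126. Springer, 1997.

\bibitem{Michel88}
M.~Michel.
\newblock Complementation is more difficult with automata on infinite words.
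\newblock Manuscript, CNET, Paris, 1988.

\bibitem{Pecuchet86}
J.-P. P\'ecuchet.
\newblock Vari\'et\'es de semigroupes et mots infinis.
\newblock In {\em STACS 86}, volume 210 of {\em LNCS}, pages 180--191. Springer, 1986.

\bibitem{PerrinPin04}
D.~Perrin and J.-\'E. Pin.
\newblock {\em Infinite Words}, volume 141 of {\em Pure and Applied Mathematics}.
\newblock Elsevier, 2004.

\bibitem{Pin86}
J.-\'E. Pin.
\newblock {\em Varieties of Formal Languages}.
\newblock North Oxford Academic, 1986.

\bibitem{Safra88}
S.~Safra.
\newblock On the complexity of $\omega$-automata.
\newblock In {\em FOCS 1988}, pages 319--327. IEEE Computer Society, 1988.

\end{thebibliography}

\end{document}
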